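\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\CEss}{CEss}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}

\title[A short proof of Heard's bound]{A short proof of Heard's bound on the topological nilpotence degree}
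\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heard, extending a theorem of Kuhn, bounded the topological nilpotence degree of a connected Noetherian unstable algebra in terms of the centers and the regularity of the components of Lannes' $T$-functor. We give a short proof of this bound. To each non-zero element we attach one ideal in one component of the $T$-functor, and we read off the bound from the top local cohomology of that ideal. The argument needs no central essential ideal, no structure theory of Hopf algebras, and no induction over centralizers. It also shows that Heard's hypothesis on Duflot algebras at odd primes can be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and overview}
Let $G$ be a compact Lie group and write $H_G^*=H^*(BG;\F_p)$. By Quillen \cite{Qui}, restriction to the elementary abelian $p$-subgroups $E\le G$ detects every class that is not nilpotent. Henn, Lannes, and Schwartz \cite{HLS} showed that all classes are detected once the low-degree cohomology of the centralizers is taken into account: the map
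\[
H_G^*\longrightarrow \prod_{E\le G} H_E^*\otimes H^{\le n}_{C_G(E)}
\]
is injective for large $n$. The least such $n$ depends only on $H_G^*$ as an unstable module over the Steenrod algebra. It is the \emph{topological nilpotence degree} $d_0(H_G^*)$, whose definition is recalled in Section~\ref{sec:nil}.

Kuhn \cite{Kuh07,Kuh13} found an effective bound for it. Let $C(G)$ be the largest central elementary abelian $p$-subgroup of $G$, and let $e(G)$ be the top degree of $\F_p\otimes_{H_G^*}H^*_{C(G)}$.

\begin{thm}[Kuhn]\label{thm:kuhn}
Every compact Lie group $G$ satisfies
\[
d_0(H_G^*)\le \max_{E\le G}\{e(C_G(E))-\dim C_G(E)\}.
\]
\end{thm}

\subsection{The bound for unstable algebras}
Heard \cite{Hea21} carried this over to a connected Noetherian unstable algebra $R$. Subgroups are replaced by the objects $(E,f)$ of Rector's category $\bA_R$, that is, by finite maps $f\colon R\to H_E^*$. Centralizers are replaced by the components $T_E(R;f)$ of Lannes' $T$-functor, and $C(G)$ is replaced by the \emph{center} $(C,g)\in\bA_R$. One puts $c(R)=\rank C$, and $e(R)$ is the top degree of $\F_p\otimes_RH_C^*$. We write $\reg$ for Castelnuovo--Mumford regularity. Our purpose is to prove the following.

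\begin{thmx}[Section~\ref{sec:main}]\label{thm:A}
For every prime $p$ and every connected Noetherian unstable algebra $R$ with center $(C,g)$,
\[
d_0(R)\le \max_{\substack{(C,g)\subseteq (E,f)\in\bA_R\\ \depth T_E(R;f)=c(T_E(R;f))}}
\bigl\{e(T_E(R;f))+\reg(T_E(R;f))\bigr\}.
\]
\end{thmx}

This is the main theorem of \cite{Hea21} (Theorem 5.1 there), with one hypothesis removed. Heard assumes that $T_E(R;f)$ has a polynomial Duflot algebra whenever $(C,g)\subseteq(E,f)$; in other words, that its image in the cohomology of its center is polynomial. That is no restriction for $p=2$, but it can fail for $p$ odd.

The only earlier proof that we know is Heard's, which follows Kuhn's plan. An induction on the $p$-central defect, with a formula for iterated $T$-functors, reduces the problem to the central essential ideal $\CEss(R)$. The Krull dimension of this ideal is bounded by refining the limit formula of Henn--Lannes--Schwartz and applying a theorem of Powell on $T$-supports. Borel's structure theorem then supplies a Duflot algebra, over which $\CEss(R)$ is shown to be free. Finally, $d_0(\CEss(R))$ is compared with the primitives of $\CEss(R)$, the primitives with the indecomposables, and the indecomposables with local cohomology.

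\subsection{Detecting a single element}
We bypass these steps by detecting one element at a time. Each $(E,f)\in\bA_R$ comes with a map $\eta_f\colon R\to H_E^*\otimes T_E(R;f)$, which for groups is induced by the multiplication $E\times C_G(E)\to G$. Theorem~\ref{thm:A} follows at once from the next result.

\begin{thmx}[Theorem~\ref{thm:element}]\label{thm:B}
Let $x\in R$ be non-zero and homogeneous. Choose $(E,f)\in\bA_R$ of largest rank such that $\eta_f(x)\ne0$, and put $S=T_E(R;f)$. Then $(C,g)\subseteq(E,f)$, we have $\depth S=c(S)=\rank E$, and $x$ has non-zero image in $H_E^*\otimes S^{\le e(S)+\reg(S)}$.
\end{thmx}

Here is the idea. Let $r=\rank E$, let $I\subseteq S$ be the ideal generated by the coefficients of $\eta_f(x)$, and let $m$ be its lowest degree. Maximality of $r$ gives $\dim I\le r$. The coaction of $H_E^*$ on $S$ gives an $S$-linear map $\Sigma^{-m}I\to H_E^*$ whose image contains $1$. Multiplying by $S$-module generators $b_i$ of $H_E^*$, we obtain a surjection
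\[
\bigoplus_i\Sigma^{|b_i|-m}I\longrightarrow H_E^*.
\]
It remains surjective on the local cohomology $H^r_\fm$. Since $H^r_\fm(H_E^*)$ is non-zero in degree $-r$, and $H^r_\fm(I)$ embeds in $H^r_\fm(S)$, this bounds $m$.

The choice of $I$, this surjection, and the treatment of centers in Section~\ref{sec:center} are what we add to the earlier arguments. Several other ideas are borrowed. It was Kuhn who connected $d_0$ to local cohomology through an ideal of small dimension that is preserved by the coaction; see also Totaro's version for Chow rings \cite{Tot}. Heard \cite[Section 4.1]{Hea21} likewise extracts a dimension bound from the Henn--Lannes--Schwartz embedding. Lemma~\ref{lem:duflot} is the Broto--Henn proof \cite{BH} of Duflot's depth theorem \cite{Duf}, as used in \cite{Hea20}. The equality $\depth S=\rank E$ is a counterpart of results on associated primes by Okuyama \cite{Oku} for finite groups and Cameron \cite{Cam} for compact Lie groups.

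Apart from the textbook commutative algebra in Appendix~\ref{sec:app}, the proof of Theorem~\ref{thm:A} quotes four foundational results, all stated in Section~\ref{sec:background}. They are inputs to \cite{Hea21} as well, and none of them involves $e$, depth, or regularity. We use no result proved in \cite{Hea20,Hea21,Kuh07,Kuh13}.

\subsection*{Conventions}
Algebras are non-negatively graded and graded-commutative over $\F_p$. Elements and ideals are homogeneous. An algebra $A$ is connected if $A^0=\F_p$, and then $\epsilon\colon A\to\F_p$ is its augmentation. A map of algebras is finite if the target is a finitely generated module over the source. We write $M^{\le n}=M/M^{>n}$ and $(\Sigma^kM)^i=M^{i-k}$. The letters $C,E,V,W$ denote elementary abelian $p$-groups, and $\Delta$ is the coproduct of $H_E^*$.

\section{Noetherian unstable algebras and Lannes' \texorpdfstring{$T$}{T}-functor}\label{sec:background}

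This section fixes the definitions and states the results that we quote. We write $\cU$ and $\cK$ for the categories of unstable modules and unstable algebras over the mod $p$ Steenrod algebra; see \cite{Sch}. From now on $R$ is a connected Noetherian unstable algebra.

\subsection{Rector's category}
The objects of $\bA_R$ \cite{Rec} are the pairs $(E,f)$ with $f\colon R\to H_E^*$ a finite $\cK$-map. A morphism $(E,f)\to(V,j)$ is a homomorphism $\alpha\colon E\to V$ with $f=\alpha^*j$. If one exists, we write $(E,f)\subseteq(V,j)$ and say that $(V,j)$ contains $(E,f)$. Any such $\alpha$ is injective, since $\alpha^*$ is finite. There are finitely many isomorphism classes of objects, since $\rank E\le\dim R$ and $R$ is finitely generated. Products over $\bA_R$ are taken over these classes.

\begin{prop}[Dwyer--Wilkerson {\cite[Propositions 4.4 and 4.8]{DW}}]\label{prop:factor}
Every $\cK$-map $R\to H_W^*$ has the form $\pi^*j$, where $\pi\colon W\to V$ is surjective and $(V,j)\in\bA_R$.
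\end{prop}

\subsection{Lannes' \texorpdfstring{$T$}{T}-functor and central objects}
Lannes' functor $T_E$ \cite{Lan} is the left adjoint of $H_E^*\otimes-$. An object $(E,f)\in\bA_R$ determines a component $T_E(R;f)$ of $T_ER$, which is a connected unstable algebra, together with $\cK$-maps
\[
\eta_f\colon R\to H_E^*\otimes T_E(R;f),\qquad \rho_f=(\epsilon\otimes1)\eta_f\colon R\to T_E(R;f).
\]
We need two facts about these; see \cite[Lemma 3.1]{DW} and \cite[Corollary 1.12]{Hen}.

\begin{thm}[Lannes, Dwyer--Wilkerson, Henn]\label{thm:T}
Let $(E,f)\in\bA_R$ and $S=T_E(R;f)$.
\begin{enumerate}
\item For every connected unstable algebra $A$, the rule $u\mapsto(1\otimes u)\eta_f$ is a bijection from $\Hom_\cK(S,A)$ to the set of $\cK$-maps $\theta\colon R\to H_E^*\otimes A$ with $(1\otimes\epsilon)\theta=f$. In particular, $(1\otimes\epsilon)\eta_f=f$.
\item The map $\rho_f$ is finite. In particular, $S$ is Noetherian.
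\end{enumerate}
\end{thm}

\begin{defn}
An object $(E,f)\in\bA_R$ is \emph{central} if $\rho_f$ is an isomorphism. The \emph{center} of $R$ is a central object that contains every central object.
\end{defn}

The center is clearly unique up to isomorphism. Heard shows that it always exists \cite[Section 3.2]{Hea21}. This gives a meaning to all the terms in Theorem~\ref{thm:A}, but our argument does not rely on it: we identify directly the centers that we use.

\begin{prop}[Dwyer--Wilkerson {\cite[Proposition 3.4]{DW}}]\label{prop:central}
An object $(C,g)\in\bA_R$ is central if and only if there is a $\cK$-map $\psi\colon R\to H_C^*\otimes R$ with $(\epsilon\otimes1)\psi=\id$ and $(1\otimes\epsilon)\psi=g$.
\end{prop}

We recall how the usual coaction on $S=T_E(R;f)$ arises. Theorem~\ref{thm:T}(1), with $A=H_E^*\otimes S$, gives a unique $\cK$-map $\kappa\colon S\to H_E^*\otimes S$ such that
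\begin{equation}\label{eq:kappa}
(1\otimes\kappa)\eta_f=(\Delta\otimes1)\eta_f.
\end{equation}
We put $h=(1\otimes\epsilon)\kappa\colon S\to H_E^*$.

\begin{lem}\label{lem:kappa}
We have $(\epsilon\otimes1)\kappa=\id$ and $\kappa\rho_f=\eta_f$. The map $h$ is finite, and $(E,h)$ is central in $\bA_S$.
\end{lem}
\begin{proof}
For the first identity, apply $1\otimes\epsilon\otimes1$ to \eqref{eq:kappa} and use the injectivity in Theorem~\ref{thm:T}(1). For the second, apply $\epsilon\otimes1\otimes1$. It follows that $h\rho_f=f$, so $h$ is finite. Now use Proposition~\ref{prop:central} with $\psi=\kappa$.
\end{proof}

\subsection{The nilpotent filtration}\label{sec:nil}
Let $\Nil_n$ be the localizing subcategory of $\cU$ generated by the $n$-fold suspensions. For $M\in\cU$, the number $d_0(M)$ is the least $n\ge0$ such that $M$ receives no non-zero map from an object of $\Nil_{n+1}$. The condition $d_0\le n$ therefore passes to submodules and to products. The following is contained in \cite[Proposition I.3.6, Theorems I.4.3 and I.4.9]{HLS}; see also \cite{Hen}.

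\begin{thm}[Henn--Lannes--Schwartz]\label{thm:HLS}
\leavevmode
\begin{enumerate}
\item If $F\in\cU$ vanishes above degree $n\ge 0$, then $d_0(H_E^*\otimes F)\le n$.
\item For all sufficiently large $n$, the maps $\eta_f$ induce an injection
\[
q_n\colon R\longrightarrow\prod_{(E,f)\in\bA_R}H_E^*\otimes T_E(R;f)^{\le n}.
\]
\end{enumerate}
\end{thm}

By (1), $d_0(R)\le n$ whenever $q_n$ is injective. Part (2) gives no estimate for such an $n$, and our task is to find one.

\section{Central objects and annihilators}\label{sec:center}

In this section we give a criterion for an object of $\bA_R$ to contain all central objects. It rests on a graded form of a familiar argument about zero divisors in polynomial rings (compare \cite{McC}).

\begin{lem}\label{lem:zero}
Let $A$ and $B$ be connected algebras, and let $u,v\in A\otimes B$ satisfy $uv=0$. Let $u_0$ be the component of $u$ in $A^0\otimes B$. Then some power of $u_0$ annihilates $v$. The same holds for the component of $u$ in $A\otimes B^0$.
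\end{lem}
\begin{proof}
Write $u=\sum u_i$ and $v=\sum v_i$, finite sums with $u_i,v_i\in A^i\otimes B$. Then $u_0v_k=-\sum_{i<k}u_{k-i}v_i$. Since $u_0$ commutes with each $u_i$ up to sign, induction on $k$ gives $u_0^{k+1}v_k=0$. The last claim follows by symmetry.
\end{proof}

\begin{prop}\label{prop:contain}
Let $(E,f)\in\bA_R$, let $A$ be a connected algebra, and let $\theta\colon R\to H_E^*\otimes A$ be an algebra map with $(1\otimes\epsilon)\theta=f$. Suppose that some $x\in R$ satisfies $\theta(x)\ne0$ and $\dim Rx\le\rank E$. Then $(E,f)$ contains every central object of $\bA_R$.
\end{prop}
\begin{proof}
Let $(C,g)$ be central, with $\psi$ as in Proposition~\ref{prop:central}. The $\cK$-map
\[
k=(1\otimes f)\psi\colon R\to H_C^*\otimes H_E^*=H^*_{C\times E}
\]
restricts to $g$ on $C$ and to $f$ on $E$. By Proposition~\ref{prop:factor}, $k=\pi^*j$ with $\pi\colon C\times E\to V$ surjective and $(V,j)\in\bA_R$. Restricting $\pi$ to the two factors gives morphisms
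\[
(C,g)\longrightarrow(V,j)\longleftarrow(E,f).
\]
It suffices to show that $\rank V\le\rank E$, since the injection $E\to V$ is then an isomorphism.

Consider the algebra map $\Theta=(1\otimes\theta)\psi\colon R\to H^*_{C\times E}\otimes A$. Applying $\epsilon$ to the factor $H_C^*$ recovers $\theta$, so $\Theta(x)\ne0$. Let $a\in\Ann(x)$. Then $\Theta(a)\Theta(x)=0$, and the component of $\Theta(a)$ in $H^*_{C\times E}\otimes A^0$ is $k(a)\otimes1$. By Lemma~\ref{lem:zero}, a power of $k(a)$ kills a non-zero element of $H^*_{C\times E}$. This ring is polynomial, or polynomial tensor exterior, so its zero divisors are nilpotent. Hence $k(a)$ is nilpotent, and so is $j(a)$ because $\pi^*$ is injective. Thus every element of $\Ann(x)$ acts nilpotently on the finitely generated $R$-module $H_V^*$, and
\[
\rank V=\dim H_V^*\le\dim Rx\le\rank E.\qedhere
\]
\end{proof}

\section{The local cohomology of an invariant ideal}\label{sec:ideal}

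This section contains the numerical estimate. Steenrod operations play no part in it. We fix a connected Noetherian algebra $S$, a group $E$ of rank $r$, and an algebra map $\kappa\colon S\to H_E^*\otimes S$ such that
\[
(\epsilon\otimes1)\kappa=\id\qquad\text{and}\qquad h=(1\otimes\epsilon)\kappa\colon S\to H_E^*\ \text{ is finite}.
\]
Let $e$ be the top degree of $\F_p\otimes_SH_E^*$, where $S$ acts through $h$. Call an ideal $I\subseteq S$ \emph{invariant} if $\kappa(I)\subseteq H_E^*\otimes I$. As in Appendix~\ref{sec:app}, $a_i(M)$ is the top degree of $H^i_\fm(M)$.

\begin{lem}[after Broto--Henn]\label{lem:duflot}
If $I$ is invariant, then $H^i_\fm(S/I)=0$ for $i<r$.
\end{lem}
\begin{proof}
The $S$-module $H_E^*$ is finitely generated and Cohen--Macaulay of dimension $r$. It is therefore free over a polynomial subalgebra $P=\F_p[z_1,\dots,z_r]\subseteq S$ on generators of positive even degree.

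Put $A=S/I$, and let $P$ act on $H_E^*\otimes A$ through $\kappa$. The submodules $H_E^*\otimes A^{\ge j}$ form a filtration that is finite in each degree. On the quotients $H_E^*\otimes A^j$ the action is through $h$, so they are free. Lifting their bases shows that $H_E^*\otimes A$ is free over $P$. Since $I$ is invariant, we have $P$-linear maps
\[
A\xrightarrow{\ \kappa\ }H_E^*\otimes A\xrightarrow{\ \epsilon\otimes1\ }A
\]
whose composite is the identity. So $A$ is a summand of a free $P$-module. Hence either $A=0$ or $z_1,\dots,z_r$ is a regular sequence on $A$.
\end{proof}

\begin{prop}\label{prop:estimate}
Let $I$ be a non-zero invariant ideal with $\dim I\le r$, and let $m$ be its lowest non-zero degree. Then
\[
\depth S=r\qquad\text{and}\qquad m\le e+r+a_r(S).
\]
\end{prop}
\begin{proof}
Choose a non-zero $y\in I$ of degree $m$, and a linear form $\lambda\colon I\to\F_p$ that vanishes outside degree $m$ and has $\lambda(y)=1$. Let $\phi\colon I\to H_E^*$ be $\kappa$ followed by the map $b\otimes w\mapsto\lambda(w)b$. It lowers degrees by $m$. For $s\in S$ we have $\kappa(s)\equiv h(s)\otimes1$ modulo $H_E^*\otimes S^{>0}$, and $\lambda$ vanishes on $S^{>0}I$. Therefore
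\[
\phi(sw)=h(s)\phi(w)\qquad(s\in S,\ w\in I).
\]
Moreover $\phi(y)$ has degree zero and $\epsilon\phi(y)=\lambda(y)$, so $\phi(y)=1$.

Let $b_1,\dots,b_t$ be $S$-module generators of $H_E^*$ of degree at most $e$. The $S$-linear map
\[
\bigoplus_{i=1}^t\Sigma^{|b_i|-m}I\longrightarrow H_E^*,\qquad (w_i)\longmapsto\sum_i\phi(w_i)\,b_i,
\]
has every $b_i$ in its image, so it is surjective. Its kernel has dimension at most $r$, and hence has no $H^{r+1}_\fm$. The map is therefore surjective on $H^r_\fm$, and comparing top degrees gives
\[
-r=a_r(H_E^*)\le a_r(I)+e-m.
\]
By Lemma~\ref{lem:duflot}, $H^{r-1}_\fm(S/I)=0$, so $H^r_\fm(I)$ embeds in $H^r_\fm(S)$. Thus $a_r(S)\ge a_r(I)\ge m-e-r$. In particular $H^r_\fm(S)\ne0$. Lemma~\ref{lem:duflot}, applied to the zero ideal, now gives $\depth S=r$.
\end{proof}

\section{The topological nilpotence degree}\label{sec:main}

We now prove a slightly sharper form of Theorem~\ref{thm:B}, and deduce Theorem~\ref{thm:A}.

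\begin{thm}\label{thm:element}
Let $x\in R$ be non-zero. Among the objects of $\bA_R$ with $\eta_f(x)\ne0$, let $(E,f)$ be one of largest rank $r$, and put $S=T_E(R;f)$. Then:
\begin{enumerate}
\item $\dim Rx\le r$, and $(E,f)$ contains every central object of $\bA_R$;
\item $(E,h)$ is the center of $S$, and $\depth S=c(S)=r$;
\item $x$ has non-zero image in $H_E^*\otimes S^{\le m}$ for some $m$ with
\[
0\le m\le e(S)+r+a_r(S)\le e(S)+\reg(S).
\]
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:HLS}(2) we may fix $n$ with $q_n$ injective. In particular, $(E,f)$ exists. If $(V,j)\in\bA_R$ has rank greater than $r$, then $\eta_j$ kills $x$ and hence $Rx$. So $q_n$ gives an embedding of $R$-modules
\[
Rx\hookrightarrow\prod_{\rank V\le r}H_V^*\otimes T_V(R;j)^{\le n}.
\]
Filter each factor by the degree in $T_V(R;j)$. This filtration is finite, and its quotients are finite sums of shifts of $H_V^*$, with $R$ acting through the finite map $j$. Hence $\dim Rx\le r$. Proposition~\ref{prop:contain} with $\theta=\eta_f$ completes the proof of (1).

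Write $\eta_f(x)=\sum_iv_i\otimes s_i$, with the $v_i\in H_E^*$ linearly independent and the $s_i\in S$ non-zero. Let $I\ne0$ be the ideal generated by the $s_i$. Its lowest degree is $m=\min_i|s_i|$, and $x$ has non-zero image in $H_E^*\otimes S^{\le m}$.

The ideal $I$ is invariant. Indeed, \eqref{eq:kappa} gives
\[
\sum_iv_i\otimes\kappa(s_i)=\sum_i\Delta(v_i)\otimes s_i\ \in\ H_E^*\otimes H_E^*\otimes I,
\]
so each $\kappa(s_i)$ lies in the ideal $H_E^*\otimes I$.

Next, $\dim I\le r$. Indeed, if $a\in\Ann(x)$, then $\eta_f(a)\eta_f(x)=0$. By Lemma~\ref{lem:zero}, a power of $1\otimes\rho_f(a)$ kills $\eta_f(x)$. So a power of $\rho_f(a)$ kills every $s_i$, and hence kills $I$. As $I$ is finitely generated over $R$ by Theorem~\ref{thm:T}(2), we get $\dim I\le\dim Rx\le r$.

By Lemma~\ref{lem:kappa}, $(E,h)$ is central in $\bA_S$ and $\kappa$ is injective. Apply Proposition~\ref{prop:contain} to the algebra $S$, the map $\theta=\kappa$, and any non-zero element of $I$. It shows that $(E,h)$ contains every central object, so $(E,h)$ is the center of $S$. Thus $c(S)=r$, and $e(S)$ is the number $e$ of Section~\ref{sec:ideal}. Proposition~\ref{prop:estimate} now gives $\depth S=r$ and $m\le e(S)+r+a_r(S)$. Finally, $r+a_r(S)\le\reg(S)$ by the definition of regularity.
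\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For each non-zero $x\in R$, the object $(E,f)$ of Theorem~\ref{thm:element} belongs to the indexing set of the maximum, by parts (1) and (2). Taking $x=1$ shows that this set is non-empty and, by (3), that the maximum $N$ is non-negative. By (3) again, $q_N(x)\ne0$ for every non-zero $x$. So $q_N$ is injective, and $d_0(R)\le N$ by Theorem~\ref{thm:HLS}(1).
\end{proof}

\section{Consequences}

The estimates for the central essential ideal, from which Heard deduces his theorem, now come out as a corollary, again with no hypothesis on Duflot algebras. If $R$ has center $(C,g)$, then $\CEss(R)$ is the intersection of the kernels of the maps $\rho_f$ with $(C,g)\subsetneq(E,f)$.

\begin{cor}[compare {\cite[Section 4]{Hea21}}]
If $\CEss(R)\ne0$, then
\[
\dim\CEss(R)\le c(R)=\depth R\qquad\text{and}\qquad d_0(\CEss(R))\le e(R)+\reg(R).
\]
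\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:element} to a non-zero $x\in\CEss(R)$. Then $(C,g)\subseteq(E,f)$, and $\rho_f(x)\ne0$ because $\eta_f=\kappa\rho_f$. Hence $(E,f)\cong(C,g)$ and $S\cong R$. This gives $\depth R=c(R)$ and $\dim Rx\le c(R)$. Letting $x$ vary, we obtain the bound on the dimension, and an embedding of $\CEss(R)$ in $H_C^*\otimes R^{\le e(R)+\reg(R)}$. Now use Theorem~\ref{thm:HLS}(1).
\end{proof}

\begin{ex}
Let $R=H_G^*$ for a compact Lie group $G$. By work of Quillen and Lannes, recalled in \cite[Sections 2.2 and 6.1]{Hea21}, the object $(E,f)$ of Theorem~\ref{thm:element} comes from a subgroup $E\le G$, we have $S=H^*_{C_G(E)}$, and $h$ is restriction to $E$. The subgroup $C(C_G(E))$ contains $E$ and defines a central object of $\bA_S$, so it equals $E$ by part (2). Thus $e(S)=e(C_G(E))$. Symonds' inequality $\reg(S)\le-\dim C_G(E)$ \cite{Sym} then yields Theorem~\ref{thm:kuhn}.
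\end{ex}

\begin{ex}
The bound for $p$-local compact groups in \cite[Section 6.2]{Hea21} is obtained by specializing Heard's theorem, and it inherits the hypothesis on Duflot algebras. By Theorem~\ref{thm:A}, it holds for all $p$-local compact groups at all primes.
\end{ex}

\appendix
\section{Depth, dimension, and local cohomology}\label{sec:app}

Let $S$ be a connected Noetherian algebra, $\fm=S^{>0}$, and $M$ a finitely generated graded $S$-module. Dimension, depth, and the local cohomology $H^i_\fm(M)$ may be computed over the commutative subalgebra of elements of even degree, over which $S$ is finite. We have $\dim M=\dim S/\Ann(M)$; the dimension of an ideal always means its dimension as a module. Let $a_i(M)$ be the top degree of $H^i_\fm(M)$, or $-\infty$ if this module is zero, and put
\[
\reg(S)=\max_i\{a_i(S)+i\}.
\]
We have used the following standard facts; see \cite{BS,BrH}.
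\begin{enumerate}
\item Dimension, depth, and local cohomology are unchanged by restriction of scalars along a finite map of connected Noetherian algebras.
\item If every element of $\Ann(x)$ acts nilpotently on $M$, where $x\in S$, then $\dim M\le\dim Sx$.
\item We have $H^i_\fm(M)=0$ for $i>\dim M$. If $M\ne0$, then $\depth M$, the greatest length of an $M$-regular sequence in $\fm$, is the least $i$ with $H^i_\fm(M)\ne0$.
\item A Cohen--Macaulay module has a homogeneous system of parameters of even degrees, and it is free over the polynomial algebra that they generate.
\item If $E$ has rank $r$, then $H_E^*$ is Cohen--Macaulay of dimension $r$, and $a_r(H_E^*)=-r$.
\end{enumerate}
For the last equality, recall that $a_r(\F_p[z_1,\dots,z_r])=-\sum|z_i|$. When $p=2$, the ring $H_E^*$ is polynomial on $r$ classes of degree $1$. When $p$ is odd, it is polynomial on $r$ classes of degree $2$, tensored with an exterior algebra of top degree $r$, which gives $-2r+r=-r$.

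\end{document}
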